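\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\htt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\begin{document}

\title{Counting the generators of licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the bound of Huneke, Polini, and Ulrich on the number of generators of a zero-dimensional licci ideal that is monomial or contains the cube of the maximal ideal. The second case is reduced to the first.
\end{abstract}

\maketitle

\section{Introduction}

In a Gorenstein ring, a {\it link} between proper ideals $I$ and $J$ is given by a complete intersection $\fc$ with $J=\fc:I$ and $I=\fc:J$. An ideal is {\it licci} if finitely many links join it to a complete intersection. Write $\mu(I)$ for the minimal number of generators of $I$ and $d(I)=\mu(I)-\htt I$ for its {\it deviation}. Huneke, Polini, and Ulrich conjecture that every $\m$-primary licci ideal of a regular local ring $(R,\m)$ satisfies
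\[
\m^{d(I)}\not\subset I,
\]
see \cite[Conjecture 1.3]{HPU2}. For a homogeneous ideal in a polynomial ring $S$ this means $d(I)\le\reg(S/I)$. In \cite{HPU1} they establish the conjecture for $\m$-primary monomial ideals, and for ideals containing $\m^3$ when $R$ contains a field. A similar bound for monomial ideals appears in \cite{MMM}, and further cases of the conjecture are treated in \cite{HPU2}.

The two arguments in \cite{HPU1} are independent of each other. The first is an induction with a case distinction, based on the structure theory of \cite{HU07}. The second uses the specialization of the licci property, Buchweitz's formula for the length of the twisted conormal module \cite{Buc}, and Poonen's classification of algebras of length at most six \cite{Poo}. It also requires deciding which of the more than fifty ideals in that classification are licci.

In this note we prove both results (Theorems~\ref{mon} and~\ref{cube}) without these tools. The monomial case comes down to one count, with no cases. A counterexample containing $\m^3$ is then shown to be monomial or directly linked to a monomial counterexample. From linkage theory we assume only the basic facts of Peskine and Szpiro \cite{PS}. The one obstruction to being licci that we need, Theorem~\ref{shift}, is proved in full.

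Several ideas come from earlier work. Theorem~\ref{shift} refines the inequality $D>(n-1)\delta_1$ of Huneke and Ulrich \cite[Corollary 5.13]{HU87}, and the method of following degrees through generic links is theirs. Lemma~\ref{facet} is essentially \cite[Theorem 2.4 and Lemma 2.5]{HU07}; as we recall it, their proof also passes to a deformation. The inequality of Proposition~\ref{count}, the inductive step of dividing by a variable, and the use of a link of degrees $2,2,3$ are taken from \cite{HPU1}.

\section{Last shifts}

Let $(R,\m)$ be a regular local ring of dimension $n$. An $\m$-primary ideal $I$ is licci exactly when there is a {\it chain}
\[
I=I_0,\ I_1,\ \ldots,\ I_t=R,\qquad I_{l+1}=\fc_l:I_l,
\]
where for $l<t$ the ideal $I_l$ is proper and $\fc_l\subset I_l$ is generated by a system of parameters. In the last step a complete intersection is divided by itself.

We recall the mapping cone construction of \cite{PS}. Let $P$ be a regular domain and $\fa=(f_1,\ldots,f_m)$ an ideal of height $n$. Let $F$ be a finite free resolution of $P/\fa$ of length $n$ whose first map is given by the $f_j$. Suppose that $g_1,\ldots,g_n\in\fa$ generate an ideal $(g)$ of height $n$, and let $K$ be their Koszul complex. A comparison map $K\to F$ yields a free resolution
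\begin{equation}\label{cone}
0\to F_1^*\to F_2^*\oplus K_1^*\to\cdots\to F_n^*\oplus K_{n-1}^*\to K_n^*=P
\end{equation}
of $P/((g):\fa)$. We make two standard observations.

\smallskip
(a) {\it The construction specializes.} Let $P\to R$ be a homomorphism for which $\fa R$ and $(g)R$ are $\m$-primary. Then $F\otimes R$ is exact on the punctured spectrum, so it resolves $R/\fa R$ by the acyclicity lemma. Tensoring \eqref{cone} with $R$ therefore gives the same construction for $\fa R$, and $((g):\fa)R=(g)R:\fa R$.

\smallskip
(b) {\it Generic combinations have height $n$.} For new variables $Y_{ij}$, the $n$ elements $g_i=\sum_jY_{ij}f_j$ generate an ideal of height $n$ in $P[Y]$, and so do the $n$ elements $g_i=f_i+\sum_{j>n}Y_{ij}f_j$. Indeed, a prime containing the $g_i$ either contains $\fa$ or misses some $f_j$ with a variable coefficient. After inverting that $f_j$, the $g_i$ can replace the variables $Y_{1j},\ldots,Y_{nj}$.

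\begin{setting}\label{S}
Let $(R,\m)$ be a regular local ring of dimension $n\ge3$. Let $P$ be a polynomial ring over a field, graded by giving its variables arbitrary integer degrees. Let $\pi:P\to R$ be a homomorphism sending the variables of positive degree into $\m$. Let $\fa=(f_1,\ldots,f_m)$ be a homogeneous ideal of height $n$ such that $I=\fa R$ is $\m$-primary, and let
\[
F:\quad 0\to\bigoplus_jP(-s_j)\to\cdots\to\bigoplus_{j=1}^mP(-\delta_j)\xrightarrow{\,(f_j)\,}P
\]
be a homogeneous free resolution of $P/\fa$ of length $n$, not necessarily minimal. Assume that $0<\delta_1\le\cdots\le\delta_m$, and set $D=\max_j s_j$.
\end{setting}

\begin{theorem}\label{shift}
In Setting~\ref{S}, if $I$ is licci then $D>\delta_1+\cdots+\delta_{n-1}$.
\end{theorem}

\begin{proof}
Among all counterexamples, over all rings $R$, take one with a chain $I_0,\ldots,I_t$ of least length. We first put the link $\fc_0$ in general position, and then show that $I_1$ is again a counterexample.

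Write the $n$ generators of $\fc_0$ as combinations of the $\pi(f_j)$, replace the coefficients by variables over $R$, and apply \eqref{cone} to $F\otimes R$. By (a) and (b) we obtain an ideal, with a resolution, that specializes to $I_1$. Repeat this with $\fc_1,\fc_2,\ldots$, using new variables each time. The result is a sequence of ideals $\fb_0=IR[Y],\fb_1,\ldots,\fb_t$ of $R[Y]$ that specializes to the given chain. Since $I_t=R$, we have $\fb_t\not\subset\m R[Y]$. So in the $n$-dimensional regular local ring $R[Y]_{\m R[Y]}$ the $\fb_l$ give a chain of length at most $t$. Its first link has a generic coefficient matrix, whose maximal minors are units. Replacing $R$ by this ring and performing row operations, we may assume that
\[
\fc_0=\Bigl(\pi(f_i)+\sum_{j>n}r_{ij}\pi(f_j)\ \Big|\ 1\le i\le n\Bigr),\qquad r_{ij}\in R.
\]

For $i\le n<j$ adjoin to $P$ a variable $Z_{ij}$ of degree $\delta_i-\delta_j\le0$, and set $\pi(Z_{ij})=r_{ij}$. The element $g_i=f_i+\sum_{j>n}Z_{ij}f_j$ is homogeneous of degree $\delta_i$. By (a) and (b), the ideal $\fa'=(g):\fa P[Z]$ satisfies $\fa'R=I_1$. In its resolution \eqref{cone}, the first $n$ summands of $F_1^*$ cancel against $K_1^*$. Put $\sigma=\delta_1+\cdots+\delta_n$. After this cancellation the first shifts are
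\[
\delta_1,\ldots,\delta_n\qquad\text{and}\qquad\sigma-s_j\ge\sigma-D\ge\delta_n,
\]
and the last shifts are
\[
\sigma-\delta_j\le\delta_1+\cdots+\delta_{n-1}\qquad(j>n).
\]
In particular $\fa'$ is generated in positive degrees. Every monomial of positive degree involves a variable of positive degree, so $I_1\subset\m$. Thus $\fa'$ is a counterexample with a shorter chain, a contradiction.
\end{proof}

\section{Monomial ideals}

Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field and $\m=(x_1,\ldots,x_n)$. If an $\m$-primary ideal of $S$ is licci, then so is its extension to $R=k[[x_1,\ldots,x_n]]$. From now on, licci refers to this weaker condition.

For an $\m$-primary monomial ideal $J$, let $a_j(J)$ be the least $a$ with $x_j^a\in J$. The minimal monomial generators of $J$ other than these $n$ powers will be called {\it mixed}. There are $d(J)$ of them.

\begin{setting}\label{M}
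Let $I\subset S$ be a licci $\m$-primary monomial ideal and $u\notin I$ a monomial. Set $J=I:u$ and $a_j=a_j(J)$.
\end{setting}

\begin{lemma}\label{facet}
In Setting~\ref{M} there is an index $i$ with $\prod_{j\ne i}x_j^{a_j-1}\notin J$. Consequently $x_i$ divides every mixed generator of $J$.
\end{lemma}

\begin{proof}
A mixed generator not divisible by $x_i$ would divide this product, so the first assertion implies the second. The first is clear for $n\le2$, so let $n\ge3$.

Let $\fa\subset P=k[X_{jl}]$ be the polarization of $I$, obtained by replacing $x_j^c$ with $X_{j1}\cdots X_{jc}$ in each minimal generator, and set $\pi(X_{jl})=x_j$. The ideal $\fa$ has height $n$, and the minimal multigraded resolution of $P/\fa$ specializes to that of $S/I$ \cite[Section 1.6]{HH}. Its multidegrees are least common multiples of generators, so they are the polarizations of those of $S/I$. Hence it has length $n$, and its last multidegrees are the polarizations of $x_1\cdots x_nw$, where $w$ runs over the monomials in the socle of $S/I$.

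Write $u=\prod x_j^{b_j}$. Give $X_{j,b_j+1}$ and $X_{j,b_j+a_j}$ degree $1$, or degree $2$ if they coincide, and give all other variables degree $0$. The polarization of $x_j^c$ then has degree
\[
0\ \text{ if }c\le b_j,\qquad 1\ \text{ if }b_j<c<b_j+a_j,\qquad 2\ \text{ if }c\ge b_j+a_j.
\]
A monomial of degree at most $1$ in this sense divides some $ux_j^{a_j-1}$, so it is not in $I$. Thus all generators of $\fa$ have degree at least $2$. By Theorem~\ref{shift}, there is a monomial $w\notin I$ such that the polarization of $x_1\cdots x_nw$ has degree at least $2n-1$. Each $x_j$ then contributes at least $1$, and all but possibly one, say $x_i$, contribute $2$. This says that $u\prod_{j\ne i}x_j^{a_j-1}$ divides $w$.
\end{proof}

\begin{proposition}\label{count}
In Setting~\ref{M}, $d(J)\le\sum_{j\ne l}(a_j-1)$ for every index $l$.
\end{proposition}

\begin{proof}
We use induction on the colength of $J$, and may assume that $d(J)>0$. With $i$ as in Lemma~\ref{facet}, the ideal $J'=J:x_i=I:ux_i$ is proper and has smaller colength. Set $a_j'=a_j(J')\le a_j$.

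Dividing $x_i^{a_i}$ and the mixed generators of $J$ by $x_i$, we obtain $d(J)+1$ minimal generators of $J'$, none of which lies in $J$. At most $d(J')$ of them are mixed, and at most one is a power of $x_l$. Each of the others is $x_j^{a_j'}$ for some $j\ne l$ with $a_j'<a_j$. Therefore
\[
d(J)\le d(J')+\sum_{j\ne l}(a_j-a_j')\le\sum_{j\ne l}(a_j-1).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{HPU1}}]\label{mon}
Every licci $\m$-primary monomial ideal $I\subset S$ satisfies $d(I)\le\reg(S/I)$, that is, $\m^{d(I)}\not\subset I$.
\end{theorem}

\begin{proof}
Take $u=1$. The monomial in Lemma~\ref{facet} lies outside $I$, and its degree is at least $d(I)$ by Proposition~\ref{count}.
\end{proof}

\section{Ideals of small Loewy colength}

We now deduce the second result from the first.

\begin{theorem}[{\cite[Theorem 3.1]{HPU1}}]\label{cube}
Let $I$ be an $\m$-primary licci ideal in a regular local ring $(R,\m)$ that contains a field. If $\m^s\subset I$ for some $s\le3$, then $d(I)\le s-1$.
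\end{theorem}

The following observation takes the place of the classification used in \cite{HPU1}.

\begin{lemma}\label{six}
Let $k$ be algebraically closed and let $J\subset k[x,y,z]$ be a homogeneous ideal. Suppose that $k[x,y,z]/J$ has Hilbert function $(1,3,h,0,\ldots)$ with $h\le2$, and has type at least $3$. Then, after a linear change of variables, $J$ is a monomial ideal with six minimal generators.
\end{lemma}

\begin{proof}
The socle contains $3-h$ independent linear forms, which we take as the last variables. Then $J$ is generated by $\m^3$, the quadratic monomials involving one of these variables, and $\binom{h+1}2-h$ quadrics in the first $h$ variables. There is no such quadric if $h\le1$. If $h=2$ there is one; it factors, so we may take it to be $xy$ or $y^2$. Hence $J$ is the sum of $(xz,yz,z^2)$ and one of
\[
(x^2,xy,y^2),\quad(x^3,xy,y^2),\quad(x^3,xy,y^3),\quad(x^3,x^2y,y^2).\qedhere
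\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Completing and extending a coefficient field preserves the hypotheses and $d(I)$. So let $R=k[[x_1,\ldots,x_n]]$ with $k$ algebraically closed. Choose the variables so that $x_{e+1},\ldots,x_n$ lie in $I$ and span $(I+\m^2)/\m^2$. Then $I$ is generated by these variables and an ideal of $k[[x_1,\ldots,x_e]]$ lying between the cube and the square of the maximal ideal. Such an ideal is generated by forms, so we may regard $I$ as a homogeneous ideal of $S$. If $s\le2$, then $I$ is monomial and Theorem~\ref{mon} applies.

Let $s=3$ and suppose that $d(I)\ge3$. Then $e\ge3$, because in two variables an ideal containing $\m^3$ has at most four generators by the Hilbert--Burch theorem. Theorem~\ref{shift}, applied to the minimal resolution of $S/I$ in the standard grading, gives
\[
n+2\ge D>\delta_1+\cdots+\delta_{n-1}\ge(n-e)+2(e-1)=n+e-2.
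\]
Hence $e=3$ and $\delta_{n-2}=\delta_{n-1}=2$.

Adding $x_4,\ldots,x_n$ to ideals of $k[x_1,x_2,x_3]$ preserves links, deviation, and the property of being monomial. We therefore drop these variables from the notation and work in $S=k[x,y,z]$, calling an ideal licci if it is licci once they are restored. Now $S/I$ has Hilbert function $(1,3,h,0,\ldots)$, and $h\le4$ since $I$ contains two independent quadrics. Let $Q$ be the ideal generated by the quadrics in $I$. By Theorem~\ref{mon}, no ideal as in Lemma~\ref{six} is licci. We reach a contradiction by exhibiting one that is.

\smallskip
Case $h\le1$. We claim that $S/I$ has type at least $3$, so that $I$ itself is such an ideal. Otherwise $h=1$, and the linear forms in the socle span a space of dimension at most $1$. Given a linear form $u$, the linear forms $v$ with $uv\in Q$ form a space of dimension at least $2$, so one such $v$ is not in the socle. Then $S_2=Q_2+vS_1$, and hence $uS_2\subset Q$. It follows that $\m^3\subset Q$. Thus $I=Q$ has five generators, contrary to $d(I)\ge3$.

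\smallskip
Case $h\ge2$. Suppose that the quadrics in $I$ have a common factor. Then $Q_2=\ell V$ for a linear form $\ell$ and a subspace $V\subset S_1$. In coordinates that include $\ell$ and a basis of $V$, the ideal $I=Q+\m^3$ is monomial, which Theorem~\ref{mon} excludes. So $Q$ has height at least $2$, and $I$ contains a complete intersection $\fc$ of degrees $2,2,3$. The ring $S/\fc$ is Gorenstein with Hilbert function $(1,3,4,3,1)$. Let $J=\fc:I$, a licci ideal. By duality in $S/\fc$,
\[
\dim_k(S/J)_i=\dim_k(S/\fc)_i-\dim_k(S/I)_{4-i},
\]
so $S/J$ has Hilbert function $(1,3,4-h,0,\ldots)$ with $4-h\le2$. Its canonical module is $I/\fc$, so its type is $\mu(I/\fc)\ge d(I)\ge3$. Thus $J$ is the required ideal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Buc} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es}, Th\`ese, Universit\'e Paris VII, 1981.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial ideals}, Graduate Texts in Mathematics, vol.~260, Springer, 2011.

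\bibitem{HPU1} C. Huneke, C. Polini, and B. Ulrich, \emph{On the number of generators of licci ideals}, arXiv:2606.11467.

\bibitem{HPU2} C. Huneke, C. Polini, and B. Ulrich, \emph{Restrictions on the Betti tables of licci ideals}, arXiv:2608.06019.

\bibitem{HU87} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. (2) \textbf{126} (1987), 277--334.

\bibitem{HU07} C. Huneke and B. Ulrich, \emph{Liaison of monomial ideals}, Bull. Lond. Math. Soc. \textbf{39} (2007), 384--392.

\bibitem{MMM} P. Mantero, M. Mastroeni, and J. McCullough, \emph{Quadratic and Koszul licci ideals}, arXiv:2611.01224.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{Poo} B. Poonen, \emph{Isomorphism types of commutative algebras of finite rank over an algebraically closed field}, Computational arithmetic geometry, Contemp. Math., vol.~463, Amer. Math. Soc., 2008, pp.~111--120.

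\end{thebibliography}

\end{document}
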